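\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tens}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\hit}{\mathbin{\leftharpoonup}}
\newcommand{\id}{{\rm id}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\md}[1]{\langle #1\rangle}
\newcommand{\bicross}{\mathbin{{\blacktriangleright}\kern-1pt{\triangleleft}}}
\renewcommand{\qedsymbol}{$\diamond$}

\begin{document}

\title[DE RHAM COHOMOLOGY OF BICROSSPRODUCTS]{\rm\large
CARTAN CALCULUS, DE RHAM COHOMOLOGY AND POINCAR\'E DUALITY ON
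BICROSSPRODUCTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Cartan calculus of Ngakeu, Majid and Ezin on a finite
bicrossproduct $k(M)\bicross kG$ by contractions and Lie derivatives in
all degrees. With it we determine the noncommutative de Rham cohomology
$H^0,H^1,H^2,H^3$ of every bicovariant calculus. We also prove Poincar\'e
duality whenever the exterior algebra is finite-dimensional. If in
addition $H^0=k.1$, the cohomology is an exterior algebra on odd
generators whose degrees add up to the top degree. These theorems hold
for every semisimple Hopf algebra in characteristic zero. As
applications, we compute the Betti numbers up to degree three for calculi
on $D(S_3)$ and $D^*(S_3)$, and the entire cohomology ring for calculi on
$A_4$, $S_4$ and $\Z_5\rtimes\Z_4$.
\end{abstract}

\maketitle

\section{Introduction}

A finite group $M$ acquires a noncommutative differential geometry from
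any subset $C\subset M\setminus\{e\}$ that is stable under conjugation.
The left-invariant 1-forms have a basis $\{e_a:a\in C\}$, with
\[ e_af=R_a(f)e_a,\quad \Psi(e_a\tens e_b)=e_{aba^{-1}}\tens e_a,\quad
d=[\theta,\ \},\quad \theta=\sum_{a\in C}e_a. \]
Here $R_a(f)(s)=f(sa)$, the braiding $\Psi$ determines the wedge product,
and $[\ ,\ \}$ is the graded commutator. Woronowicz \cite{W} attaches a
de Rham complex of this kind to any bicovariant calculus on a Hopf
algebra. One would like to know how far its cohomology resembles that of
a compact connected Lie group. The latter obeys Poincar\'e duality and is
an exterior algebra on odd generators. Its generators of degree one are
the bi-invariant 1-forms, and those of degree three come from invariant
symmetric bilinear forms \cite{Kos}.

Ngakeu, Majid and Ezin \cite{NME} studied the bicrossproducts
$k(M)\bicross kG$ of finite group factorizations $X=GM$. For each
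irreducible calculus in the classification of \cite{BM}, they found the
commutation relations and the differential in an explicit basis
\cite[Theorem~3.2]{NME}. They deduced that $d=[\theta,\ \}$ for a
bi-invariant 1-form $\theta$ which is nonzero in $H^1$
\cite[Corollary~3.5]{NME}. Their other information on cohomology comes
from three examples, in which they observed Poincar\'e duality whenever
the computation could be completed.

Several later results bear on the question. Beggs and Brzezi\'nski
\cite{BB} showed that left-invariant forms compute the cohomology of a
cosemisimple Hopf algebra if the calculus is \emph{connected}, meaning
that $H^0=k.1$. Majid and Rietsch \cite{MRi} proved $H^1=k\theta$ for
finite groups presented by a `locally skew' quandle, which settled a
conjecture of \cite{Maj} on symmetric groups. Castellani, Catenacci,
Debernardi and Pagani \cite{CCDP} treated groups of order at most 8, and
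obtained Poincar\'e duality for finite groups with $C=C^{-1}$ under
further assumptions. Exterior algebras on bicrossproducts are constructed
in \cite{AM}, and the cohomology of the standard $q$-deformed groups is
studied in \cite{HS}. We know of no earlier general formula for $H^1$ of
a bicrossproduct, nor for $H^2$ or $H^3$ even of a finite group.

Our results apply to any bicovariant calculus on any semisimple Hopf
algebra $A$. The calculus need not be irreducible or connected. Let $V$
be the space of left-invariant 1-forms, $\Lambda$ the algebra that it
generates and $K=H^0\subset A$. For an $A$-comodule $W$, let $W^\circ$ be
the subspace on which the coaction takes values in $W\tens K$. Put
$U=V^\circ$, let $\Lambda(U)$ be the subalgebra of $\Lambda$ generated by
$U$, and let $\Sigma(V)\subset V\tens V$ and $\Sigma(U)\subset U\tens U$
be the spaces of $\Psi$-fixed tensors. We prove the following.
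\begin{enumerate}
\item[(a)] The cohomology contains $K\tens\Lambda(U)$ in all degrees, and
\[ H^1\cong K\tens U,\quad H^2\cong K\tens\Lambda^2(U),\quad
H^3\cong K\tens\Big(\Lambda^3(U)\oplus
\frac{\Sigma(V)^\circ}{\Sigma(U)}\Big) \]
(Theorem~\ref{main}). The class found in \cite{NME} is that of
$\theta\in U$.
\item[(b)] If $\Lambda$ is finite-dimensional, then Poincar\'e duality
holds (Theorem~\ref{duality}).
\item[(c)] If moreover the calculus is connected, then the cohomology is
an exterior algebra on odd generators, and their degrees add up to the
top degree of $\Lambda$ (Theorem~\ref{hopf}).
\end{enumerate}
Section~2 sets up the Cartan calculus, and Sections~3 and~4 prove these
statements. Section~5 expresses $K$, $U$ and $\Sigma(V)^\circ$ for a
bicrossproduct in terms of $X=GM$. Section~6 contains examples, in
several of which (a) and (c) together determine the whole cohomology
ring. We do not obtain a general formula for $H^n$ when $n\geq4$.

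The method is to embed the de Rham complex in a larger complex of
tensors. For a finite group this is the rack complex, whose cohomology
was found by Etingof and Gra\~na \cite{EG}; the formula for $H^1$ of a
finite group can be read off from their work. The description of such
complexes by braided shuffles is due to Lebed \cite{Leb}, and our
comparison of the two complexes is modelled on Pirashvili's comparison of
Lie and Leibniz homology \cite{Pir}. The main new step is
Lemma~\ref{threeform}, which produces a closed 3-form from each element
of $\Sigma(V)^\circ$. It uses an action of $PSL_2(\Z)$ on 3-tensors, a
device that also appears in the study of cubic relations in \cite{HLV}.

\subsection*{Preliminaries}

Throughout, $k$ is a field of characteristic zero and $A$ is a semisimple
Hopf algebra over $k$. Then $A$ is finite-dimensional and cosemisimple,
$S^2=\id$, and the integral $\ell\in A$ with $\eps(\ell)=1$ is
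cocommutative \cite{LR}. Comodules are right comodules, with coaction
$\Delta_Rw=w_{(0)}\tens w_{(1)}$, and $W^{\inv}$ denotes the space of $w$
with $\Delta_Rw=w\tens1$. A crossed module is a comodule with a right
action $\hit$ such that
\begin{equation}\label{crossed}
\Delta_R(v\hit a)=v_{(0)}\hit a_{(2)}\tens (Sa_{(1)})v_{(1)}a_{(3)}.
\end{equation}
It has a braiding $\Psi(v\tens w)=w_{(0)}\tens v\hit w_{(1)}$, which is a
comodule map. Both $A$ and $A^+=\ker\eps$ are crossed modules under right
multiplication and the adjoint coaction
$a\mapsto a_{(2)}\tens(Sa_{(1)})a_{(3)}$.

By \cite{W}, a bicovariant calculus is a surjection of crossed modules
$\varpi:A^+\to V$. We assume $V\neq0$ and set $\varpi(1)=0$. The element
$1-\ell$ is an identity for the algebra $A^+$. It is invariant under the
adjoint coaction, because $\ell$ is cocommutative and $S^2=\id$. Hence
$\theta=\varpi(1-\ell)$ obeys
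\begin{equation}\label{theta}
\Delta_R\theta=\theta\tens1,\quad
\varpi(a)=\theta\hit a-\eps(a)\theta,\quad
\Psi(v\tens\theta)=\theta\tens v .
\end{equation}
Conversely, a crossed module $V$ and an element $\theta\in V^{\inv}$ with
$\theta\hit A^+=V$ define a calculus by (\ref{theta}).

Write $\Psi_i$ for $\Psi$ acting in positions $i,i+1$. The
antisymmetrizer on $V^{\tens n}$ is
$\Alt_n=\sum_{\pi\in S_n}{\rm sign}(\pi)\Psi_\pi$, where $\Psi_\pi$ is
the product of the $\Psi_i$ along a reduced word for $\pi$. We realize
the left-invariant $n$-forms as its \emph{image},
\[ \Lambda^n=\Alt_n(V^{\tens n}),\quad
v_1\wedge\dots\wedge v_n=\Alt_n(v_1\tens\dots\tens v_n). \]
Decomposing the symmetric group into cosets gives
$\Lambda^n\subset\Lambda^{n-1}\tens V$ and, for $\omega\in\Lambda^n$,
\begin{gather}
v\wedge\omega=\sum_{i=0}^n(-1)^i\Psi_i\cdots\Psi_1(v\tens\omega),\quad
\omega\wedge v=\sum_{i=0}^n(-1)^{n-i}\Psi_{i+1}\cdots\Psi_n(\omega\tens v),
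\label{shuffle}\\
\Alt_n=(\id\tens\Alt_{n-1})\sum_{i=0}^{n-1}(-1)^i\Psi_1\cdots\Psi_i .
\label{factor}
\end{gather}
The exterior algebra is $\Omega=A\tens\Lambda$, with
$\omega a=a_{(1)}(\omega\hit a_{(2)})$ and $da=a_{(1)}\varpi(a_{(2)})$.
By (\ref{theta}) we have $da=[\theta,a]$ and $\theta\wedge\theta=0$, so
$d=[\theta,\ \}$ in all degrees. By \cite{Brz}, $\Omega$ is a graded
super-Hopf algebra whose coproduct on $\Omega^1$ is the sum of the left
and right coactions. Thus $\theta$ is primitive and the coproduct is a
map of complexes. We write $H^n=H^n(\Omega)$ and $b_n=\dim H^n$.

\section{Cartan calculus in all degrees}

The differential of $A$ makes sense on any comodule. We study its kernel
first, and then use it to describe $d$ on forms of every degree.

\subsection{Flat elements of a comodule}

For a comodule $W$, define
\[ \nabla_W:W\to W\tens V,\quad \nabla_Ww=w_{(0)}\tens\varpi(w_{(1)})
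=w_{(0)}\tens\theta\hit w_{(1)}-w\tens\theta . \]
This map is natural in $W$. It is a comodule map, since
\[ \Delta_R\nabla_Ww=w_{(0)}\tens\varpi(w_{(3)})\tens
w_{(1)}(Sw_{(2)})w_{(4)}=\nabla_Ww_{(0)}\tens w_{(1)} . \]
We call the elements of $W^\circ=\ker\nabla_W$ \emph{flat}. For $W=A$
with coaction $\Delta$ we have $\nabla_A=d$, so $K=A^\circ$ is $H^0$. We
put $U=V^\circ$.

\begin{lemma}\label{flat}
(i) $K$ is a Hopf subalgebra of $A$, and $w$ is flat if and only if
$\Delta_Rw\in W\tens K$.

(ii) There is a decomposition of comodules $W=W^\circ\oplus W'$ which is
respected by all comodule maps. In particular, $W\mapsto W^\circ$ is
exact.

(iii) If $Z=Z^\circ$, then $(Z\tens W)^\circ=Z\tens W^\circ$.

(iv) If $p$ is the projection of $V$ onto $U$ along $V'$, then $p\tens p$
commutes with $\Psi$.
\end{lemma}

\begin{proof}
(i) The map $d$ is a derivation and a left and right comodule map. Its
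kernel is therefore a sub-bialgebra, and hence a Hopf subalgebra as $A$
is finite-dimensional. The second assertion follows from
$(\id\tens d)\Delta_R=(\Delta_R\tens\id)\nabla_W$ and the injectivity of
$\Delta_R$.

(ii) By cosemisimplicity, $A=K\oplus K'$ for a subcoalgebra $K'$. Take
$W'=\Delta_R^{-1}(W\tens K')$.

(iii) By (i), tensor products and duals of flat comodules are flat. So
$Z\tens W^\circ$ is flat, and for every flat $Z_1$ we have
\[ \Hom^A(Z_1,Z\tens W')\cong\Hom^A(Z^*\tens Z_1,W')=0. \]
Thus $(Z\tens W')^\circ=0$. In the same way $(W'\tens Z)^\circ=0$.

(iv) The product of $A$ is a comodule map, so the last two equalities
give $KK'+K'K\subset K'$. By (\ref{crossed}), both $U$ and $V'$ are then
stable under $\hit K$, that is, $p$ is $K$-linear. As $p$ is also a
comodule map and $\Delta_R(pw)\in U\tens K$,
\[ (p\tens p)\Psi(v\tens w)=(pw)_{(0)}\tens p\big(v\hit(pw)_{(1)}\big)
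=\Psi(pv\tens pw). \qedhere \]
\end{proof}

\subsection{The tensor complex}

Let $T_W^n=W\tens V^{\tens n}$, and write $T$ for $T_k$. For $\xi$ in the
quantum tangent space $V^*$, define a differential, a contraction and a
Lie derivative on $T^n_W$ by
\[ d_n=\sum_{i=0}^n(-1)^i\,\nabla_{T^i_W}\tens\id^{\tens(n-i)},\quad
\iota_\xi=(-1)^{n-1}\id\tens\xi,\quad
\CL_\xi=(\id\tens\xi)\nabla_{T_W^n}. \]
Here $\xi$ is applied to the last factor, and $\iota_\xi=0$ for $n=0$.
For Cartan identities on quantum groups in general, see \cite{AC}.

\begin{theo}\label{cartan}
(i) $T_W$ is a complex of comodules, and $d\iota_\xi+\iota_\xi d=\CL_\xi$.

(ii) The de Rham complexes $\Omega$ and $\Lambda$ are subcomplexes of
$T_A$ and $T$ respectively, and they are stable under every $\iota_\xi$.

(iii) The cohomology comodules of $T_W$, $\Omega$ and $\Lambda$ are flat.
\end{theo}

\begin{proof}
(i) Each $d_n$ is a comodule map, and with $d_{-1}=0$ we have
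\begin{equation}\label{rec}
d_n=d_{n-1}\tens\id+(-1)^n\nabla .
\end{equation}
Naturality gives $\nabla d_n=(d_n\tens\id)\nabla$. Hence
\[ d_{n+1}d_n=(d_n\tens\id)\big(d_n-(-1)^n\nabla\big)
=d_nd_{n-1}\tens\id, \]
which vanishes by induction. Applying $(-1)^n\id\tens\xi$ to (\ref{rec})
gives $\iota_\xi d_n=-d_{n-1}\iota_\xi+\CL_\xi$.

(ii) For $a\in A$ and $\omega\in\Lambda^n$, the exterior derivative is
\[ [\theta,a\omega\}=a_{(1)}\,(\theta\hit a_{(2)})\wedge\omega
-(-1)^na\,\omega\wedge\theta . \]
Expand both terms by (\ref{shuffle}). On a tensor $x\tens x'$ with
$x\in V^{\tens i}$ and $x'\in V^{\tens(n-i)}$, the two summands with
index $i$ give
\[ (-1)^i\big(a_{(1)}\tens x_{(0)}\tens\theta\hit a_{(2)}x_{(1)}
-a\tens x\tens\theta\big)\tens x'=(-1)^i\nabla(a\tens x)\tens x'. \]
So the exterior derivative is the restriction of $d_n$. Stability under
$\iota_\xi$ follows from $\Lambda^n\subset\Lambda^{n-1}\tens V$.

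(iii) By (i) and (ii), $(\id\tens\xi)\nabla$ vanishes on cohomology for
every $\xi$.
\end{proof}

The next result extends the theorem of \cite{EG} from racks to crossed
modules.

\begin{prop}\label{tensorcoh}
The elements of $U^{\tens n}$ are cocycles, and the resulting map
$U^{\tens n}\to H^n(T)$ is an isomorphism for all $n$.
\end{prop}

\begin{proof}
Each $U^{\tens i}$ is flat, so $d$ vanishes on $U^{\tens n}$. In
particular $d_0=0$, which settles the case $n=0$. By
Theorem~\ref{cartan}(iii) and Lemma~\ref{flat}(ii), $H(T)=H(T^\circ)$. On
$(T^n)^\circ=(T^{n-1}\tens V)^\circ$, equation (\ref{rec}) reduces to
$d_n=d_{n-1}\tens\id$. For $n\geq1$, exactness, induction and
Lemma~\ref{flat}(iii) therefore give
\[ H^n(T)=\big(H^{n-1}(T)\tens V\big)^\circ
=\big(U^{\tens(n-1)}\tens V\big)^\circ=U^{\tens n}. \qedhere \]
\end{proof}

\section{De Rham cohomology up to degree three}

We first reduce to left-invariant forms. The argument is that of
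\cite[Section~2]{BB}, and the case $K=k$ is proved in that paper.

\begin{prop}\label{reduce}
Multiplication gives an isomorphism $K\tens H^n(\Lambda)\cong H^n$ for
all $n$.
\end{prop}

\begin{proof}
The complex $\Omega$ is the direct sum of the subcomplexes
$K\tens\Lambda$ and $K'\tens\Lambda$, and the differential of the first
is $\id\tens d$. Let $\alpha\in K'\tens\Lambda^n$ be closed. Write
$\Delta_{i,j}$ for the component of the coproduct of $\Omega$ in
$\Omega^i\tens\Omega^j$, so that
$\Delta_{0,n}(a\omega)=a_{(1)}\tens a_{(2)}\omega$. Two components of
$\Delta d\alpha=0$ read
\[ (\id\tens d)\Delta_{0,n}\alpha=0,\quad
(d\tens\id)\Delta_{0,n}\alpha=(\id\tens d)\Delta_{1,n-1}\alpha . \]
By the first, $\Delta_{0,n}\alpha$ has a class in $K'\tens H^n$. By the
second, this class lies in $K\tens H^n$, so it is zero. Applying
$\eps\tens\id$ gives $[\alpha]=0$.
\end{proof}

In degree three we need to know that certain braid group representations
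split.

\begin{lemma}\label{semisimple}
The representation of the braid group $B_n$ on $V^{\tens n}$ is
semisimple.
\end{lemma}

\begin{proof}
Suppose first that $A$ is a bicrossproduct. The map $a\mapsto\theta\hit a$
is a surjection of crossed modules $A\to V$. In the standard basis of
$A$, recalled in Section~5, the product, coproduct and antipode have
nonnegative integer matrices. So do the braiding on $A\tens A$ and its
inverse $w\tens v\mapsto v\hit Sw_{(1)}\tens w_{(0)}$. The braiding is
therefore a permutation matrix. Hence $B_n$ acts through a finite group
(compare \cite{ERW}), and Maschke's theorem applies.

For general $A$ we use Godfard's theorem \cite{God}: in a braided fusion
category over $\C$, the braid group representations on the spaces
$\Hom(Z,V^{\tens n})$ are semisimple. Our data are defined over a
finitely generated subfield of $k$, and semisimplicity is unaffected by
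field extension in characteristic zero, so we may take $k=\C$. The
crossed modules then form a braided fusion category, and
$V^{\tens n}=\bigoplus_ZZ\tens\Hom(Z,V^{\tens n})$, summed over its
simple objects.
\end{proof}

This is our only use of \cite{God}. Let $\Sigma(V)=\ker(\id-\Psi)$ and
$\Sigma(U)=\Sigma(V)\cap(U\tens U)$. The case $n=2$ of the lemma gives a
decomposition of comodules
\begin{equation}\label{split}
V\tens V=\Sigma(V)\oplus\Lambda^2 .
\end{equation}
A nonzero $f\in\Sigma(V)$ is thus a tensor which is not a form. If $f$ is
flat, its differential is nevertheless a form. It plays the role of the
Cartan 3-form of an invariant symmetric bilinear form on a Lie algebra.

\begin{lemma}\label{threeform}
If $f\in\Sigma(V)^\circ$, then $df\in\Lambda^3$.
\end{lemma}

\begin{proof}
Let $y=f\tens\theta$. The symmetry of $f$, equation (\ref{theta}) and the
flatness of $f$ give, in turn,
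\begin{equation}\label{three}
\Psi_1y=y,\quad \Psi_1\Psi_2y=\theta\tens f,\quad
\Psi_2\Psi_1(\theta\tens f)=y+\nabla f=y .
\end{equation}
Only the middle term of $d_2f$ is nonzero, so
\[ df=-(\nabla_V\tens\id)f=\Psi_2y-\Psi_1(\theta\tens f)
=(\Psi_2-\Psi_2^{-1})y . \]

The group $B_3$ is generated by $\rho=\Psi_1\Psi_2$ and
$\sigma=\Psi_1\Psi_2\Psi_1$. The element
$\rho^3=\sigma^2=\Psi_2\Psi_1^2\Psi_2\Psi_1^2$ is central, and it fixes
$y$ by (\ref{three}). On the subrepresentation $E\subset V^{\tens3}$
generated by $y$ we therefore have
\[ \rho^3=\sigma^2=1,\quad \Psi_1=\rho^2\sigma,\quad
\Psi_2=\sigma\rho^2,\quad \Psi_2^{-1}=\rho\sigma,\quad
\Psi_2\Psi_1=\sigma\rho\sigma . \]
Put $\tau=1+\rho+\rho^2$. From $\Psi_1y=y$ we get $\sigma y=\rho y$, and
so $(1-\sigma)(y+\rho y)=0$. Hence
\[ df=\sigma\rho^2y-\rho^2y=-(1-\sigma)\tau y . \]
On the other hand, if $z\in E$ and $\sigma z=-z$, then
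\[ \Alt_3z=(1-\rho^2\sigma-\sigma\rho^2+\rho+\sigma\rho\sigma-\sigma)z
=(1-\sigma)\tau z . \]

By Lemma~\ref{semisimple}, $E=E_0\oplus E_1$, where $E_0$ is a trivial
representation and $E_1$ has no nonzero trivial quotient. The latter
condition says that $E_1=(1-\sigma)E_1+(1-\rho)E_1$. We can thus write
$y=y_0+z+(1-\rho)w$ with $y_0\in E_0$, $z,w\in E$ and $\sigma z=-z$. The
operator $(1-\sigma)\tau$ kills the first and last terms, so
$df=-\Alt_3z$.
\end{proof}

We can now prove the main theorem. Write
$\Lambda^n(U)=\Alt_n(U^{\tens n})$.

\begin{theo}\label{main}
Consider any bicovariant calculus on a semisimple Hopf algebra $A$.

(i) The forms in $K\tens\Lambda^n(U)$ are closed, and they inject into
$H^n$ for every $n$.

(ii) This injection is an isomorphism for $n=0,1,2$.

(iii) The map $a\tens(\eta,f)\mapsto[a(\eta+df)]$ is an isomorphism
\[ K\tens\big(\Lambda^3(U)\oplus\Sigma(V)^\circ/\Sigma(U)\big)\cong H^3. \]
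\end{theo}

\begin{proof}
By Proposition~\ref{reduce} it suffices to compute $H(\Lambda)$. Let
$P=p^{\tens n}$ on $T^n$. By Lemma~\ref{flat}(iv), $P$ commutes with each
$\Psi_i$. It therefore projects $\Lambda^n$ onto $\Lambda^n(U)$ and
$\Sigma(V)$ onto $\Sigma(U)$. We have $dP=0$ by
Proposition~\ref{tensorcoh}. We also have $Pd=0$, because naturality
gives $(p^{\tens i}\tens\id)\nabla=\nabla p^{\tens i}=0$. This proves
(i).

By Proposition~\ref{tensorcoh}, a cocycle $\omega\in T^n$ differs by a
coboundary from an element of $U^{\tens n}$. Since $Pd=0$, this element
is $P\omega$. Thus
\begin{equation}\label{normal}
\omega=P\omega+df\quad\text{for some } f\in T^{n-1}.
\end{equation}
For $n\leq2$ we have $T^{n-1}=\Lambda^{n-1}$, and (ii) follows.

By Lemma~\ref{threeform}, the rule $(\eta,f)\mapsto[\eta+df]$ defines a
map $\Lambda^3(U)\oplus\Sigma(V)^\circ\to H^3(\Lambda)$. To see that it
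is onto, represent a class by a flat cocycle $\omega\in\Lambda^3$, as
Theorem~\ref{cartan}(iii) allows. Taking flat parts in (\ref{normal}), we
may assume that $f$ is flat. Its two components under (\ref{split}) are
then flat, and the component in $\Lambda^2$ contributes an exact form.

To find the kernel, suppose that $\eta+df=d\alpha$ with
$\alpha\in\Lambda^2$. Applying $P$ gives $\eta=0$. Then $f-\alpha$ is a
cocycle, and (\ref{normal}) gives $f-Pf=\alpha-P\alpha+dv$ for some
$v\in V$. The left side lies in $\Sigma(V)$ and the right side in
$\Lambda^2$. By (\ref{split}), $f=Pf\in\Sigma(U)$. Conversely, $d$
vanishes on $\Sigma(U)$.
\end{proof}

\begin{corol}\label{betti}
Suppose that the calculus is connected, and let $m_1=\dim V^{\inv}$ and
$m_2=\dim\Sigma(V)^{\inv}$. Then
\[ b_1=m_1,\quad b_2=\binom{m_1}{2},\quad
b_3=\binom{m_1}{3}+m_2-\binom{m_1+1}{2}. \]
In particular, $H^1=k\theta$ if and only if $\theta$ spans the
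bi-invariant 1-forms, and in that case $H^2=0$.
\end{corol}

\begin{proof}
When $K=k$, flat means invariant, and $\Psi$ is the usual flip on
$U\tens U$.
\end{proof}

\section{Poincar\'e duality and the cohomology ring}

The algebra $\Lambda$ is the Nichols algebra of $(V,-\Psi)$, which is a
Hopf algebra in the category of crossed modules over $A\tens k\Z_2$.
Suppose that it is finite-dimensional, with top degree $\nu$. Then it is
a Frobenius algebra \cite{FMS}. Since it is graded with $\Lambda^0=k$, it
follows that $\Lambda^\nu$ is spanned by a single form $\vol$ and that
the products $\Lambda^i\tens\Lambda^{\nu-i}\to\Lambda^\nu$ are perfect
pairings. To pass to cohomology one needs $d\Lambda^{\nu-1}=0$. For
finite groups this appears as an assumption in \cite[Section~2]{CCDP}. We
show that it always holds. Let $h:K\to k$ be the normalized integral on
$K$.

\begin{theo}\label{duality}
Suppose that $\Lambda$ is finite-dimensional. Then $d\Lambda^{\nu-1}=0$
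and $H^\nu\cong K\vol$. The functional $[a\,\vol]\mapsto h(a)$ makes the
product $H^i\tens H^{\nu-i}\to H^\nu$ a perfect pairing for every $i$. In
particular, $b_i=b_{\nu-i}$.
\end{theo}

\begin{proof}
Let $\xi:V\to k$ be a comodule map, so that
$(\xi\tens\id)\Psi=\id\tens\xi$. Let $\partial_\xi$ apply $\xi$ to the
first tensor factor. By (\ref{factor}),
\[ \partial_\xi(v_1\wedge\dots\wedge v_n)=\sum_i(-1)^{i-1}\xi(v_i)\,
v_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_n, \]
so $\partial_\xi$ is an ordinary odd derivation of $\Lambda$. Applying it
to $v\wedge\vol=0$ and $\vol\wedge v=0$ gives
\begin{equation}\label{volume}
v\wedge\partial_\xi\vol=\xi(v)\vol=(-1)^{\nu-1}(\partial_\xi\vol)\wedge v .
\end{equation}
Taking $v=\theta$ shows that $\partial_\xi\vol$ is closed.

Now $\Delta_R\vol=\vol\tens g$ for a group-like $g\in A$. The comodule
map $d:\Lambda^{\nu-1}\to\Lambda^\nu$ vanishes on every isotypic
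component except possibly that of $g$. So let $\omega\in\Lambda^{\nu-1}$
obey $\Delta_R\omega=\omega\tens g$, and define $\xi$ by
$v\wedge\omega=\xi(v)\vol$. Applying $\Delta_R$ gives
$\xi(v_{(0)})v_{(1)}g=\xi(v)g$, so $\xi$ is a comodule map. By
(\ref{volume}) and perfectness, $\omega=\partial_\xi\vol$. Hence
$d\omega=0$, and $d\Lambda^{\nu-1}=0$.

By the Leibniz rule, $d$ is now its own transpose up to sign for the
perfect pairing on $\Lambda$ defined by
$\omega\wedge\eta=(\omega,\eta)\vol$. The pairing therefore descends to a
perfect one on $H(\Lambda)$. Finally, $A$ acts on $\vol$ by a character
$\chi$, so that $\vol\,a=\phi(a)\vol$, where
$\phi(a)=a_{(1)}\chi(a_{(2)})$ restricts to an automorphism of $K$. For
$a,a'\in K$ and closed $\omega,\eta$, the classes of $a\omega$ and
$\eta a'$ pair to $h(a\phi(a'))(\omega,\eta)$. The form $h(aa')$ on $K$
is nondegenerate, so Proposition~\ref{reduce} completes the proof.
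\end{proof}

For connected calculi we can combine this with the Milnor--Moore theory
of graded Hopf algebras. Note that $\Omega$ itself is usually not
graded-commutative.

\begin{theo}\label{hopf}
Suppose that the calculus is connected.

(i) There are integers $r_n\geq0$ such that
\[ \sum_nb_nt^n=\prod_{n\ {\rm odd}}(1+t^n)^{r_n}
\prod_{n>0\ {\rm even}}(1-t^n)^{-r_n}, \]
and $r_1=m_1$, $r_2=0$, $r_3=m_2-\binom{m_1+1}{2}$.

(ii) If $\Lambda$ is finite-dimensional, then $r_n=0$ for even $n$, and
the cohomology ring is an ordinary exterior algebra with $r_n$ generators
of degree $n$. Moreover, $\sum_nnr_n=\nu$.
\end{theo}

\begin{proof}
(i) By the K\"unneth formula, $H=\bigoplus_nH^n$ is a connected graded
super-Hopf algebra. Filter it by the powers of its augmentation ideal
$H^+$. The associated graded Hopf algebra is generated by primitive
elements, so it is the enveloping algebra of a positively graded Lie
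superalgebra $\mathfrak g$ \cite[Theorem~5.18]{MM}. The
Poincar\'e--Birkhoff--Witt theorem gives the product formula with
$r_n=\dim\mathfrak g^n$. Comparison with Corollary~\ref{betti} gives
$r_1,r_2,r_3$.

(ii) Now $H$ is finite-dimensional, so $\mathfrak g$ is purely odd and
hence Abelian. Thus $\mathfrak g\cong H^+/(H^+)^2$ and
$\dim H=2^{\dim\mathfrak g}$. The same reasoning for the dual Hopf
algebra shows that the space $Q$ of primitive elements of $H$ is odd and
that $\dim H=2^{\dim Q}$. The anticommutator of two elements of $Q$ is
primitive and even, so it vanishes. We obtain a Hopf algebra map from the
ordinary exterior algebra of $Q$ to $H$. It is injective on primitive
elements, hence injective, and it is onto by dimension. The top degree of
$H$ is then $\sum_nnr_n$, and this equals $\nu$ by Theorem~\ref{duality}.
\end{proof}

\section{Explicit formulae on $k(M)\bicross kG$}

Let $X=GM$ be a finite group factorization, with $su=(s\la u)(s\ra u)$
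for $s\in M$ and $u\in G$. The semisimple Hopf algebra
$A=k(M)\bicross kG$ has basis $\delta_su$, with
\[ \delta_su=u\delta_{s\ra u},\quad
\Delta(\delta_su)=\sum_{ab=s}\delta_a(b\la u)\tens\delta_bu,\quad
S(\delta_su)=\delta_{(s\ra u)^{-1}}(s\la u)^{-1}. \]
A comodule is a $G$-graded space $W=\bigoplus_uW_u$, with degree written
$|w|$, together with a left action of $M$ such that
$|t\cdot w|=t\la|w|$. The coaction is
$\Delta_Rw=\sum_tt\cdot w\tens\delta_t|w|$.

We use the description of crossed modules from \cite{BGM}, in the
conventions of \cite[Section~3]{NME}. A crossed module is an $X$-graded
space $V=\bigoplus_xV_x$ with a right action $*$ of $X$ such that
$V_x*y=V_{y^{-1}xy}$. The $X$-degree factorizes as
$\|v\|=\md v^{-1}|v|$ with $\md v\in M$ and $|v|\in G$, and
\begin{equation}\label{dictionary}
v\hit\delta_su=\delta_{s,\md v}\,v*u,\quad t\cdot v=v*(t\ra|v|)^{-1},\quad
\md{v*u}=\md v\ra u .
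\end{equation}
In particular, $V^{\inv}$ consists of the $M$-fixed vectors of
$\bigoplus_{x\in M}V_x$. So
\[ \theta=\sum_{b\in C}\theta_b,\quad 0\neq\theta_b\in V_{b^{-1}}, \]
for a union $C$ of conjugacy classes of $M$. For homogeneous $w$ in any
comodule,
\begin{equation}\label{explicit}
\nabla w=\sum_{b\in C}\big(b\cdot w\tens\theta_b*|w|-w\tens\theta_b\big).
\end{equation}
For $W=A$ we have $|fu|=u$ and $b\cdot(fu)=R_b(f)(b\la u)$, where
$f\in k(M)$. Equation (\ref{explicit}) then gives the differentials of
\cite[Theorem~3.2]{NME}, and Theorem~\ref{cartan} extends them to all
degrees.

\subsection{Flat elements and connectedness}

Let $N$ be the subgroup of $M$ generated by $C$. Let $G_\theta$ be the
set of $u\in G$ such that $u^{-1}Cu=C$ and
\[ \theta_{u^{-1}bu}=\lambda_u(b)\,\theta_b*u\quad\forall b\in C \]
for some character $\lambda_u:N\to k^\times$. Such a character is unique.

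\begin{prop}\label{flatbicross}
For every comodule $W$,
\[ W^\circ=\bigoplus_{u\in G_\theta}
\{w\in W_u:\ n\cdot w=\lambda_u(n)w\quad\forall n\in N\}. \]
In particular, $H^0$ is spanned by the $fu$ with $u\in G_\theta$ and
$R_n(f)=\lambda_u(n)f$ for all $n\in N$, so that
\[ b_0=|G_\theta|\,[M:N]. \]
The calculus is connected if $C$ generates $M$ and $M$ is its own
normalizer in $X$.
\end{prop}

\begin{proof}
By (\ref{explicit}), $w=\sum_uw_u$ is flat if and only if
\[ \sum_{u\in G,\,b\in C}b\cdot w_u\tens\theta_b*u
=\sum_{u\in G,\,b\in C}w_u\tens\theta_b . \]
Grade $W\tens V$ by $|\ |$ on the first factor and $\md{\ }$ on the
second. The term $(b,u)$ on the left has bidegree $(b\la u,b\ra u)$. This
determines $bu$, so distinct terms have distinct bidegrees.

Suppose that $w$ is flat and $w_u\neq0$. For each $b\in C$, the term
$(b,u)$ on the left is nonzero and equals a single term on the right.
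Comparing $X$-degrees of the second factors gives $u^{-1}bu\in C$. Hence
$b\la u=u$ and $b\ra u=u^{-1}bu$, and the equality of terms reads
\[ b\cdot w_u\tens\theta_b*u=w_u\tens\theta_{u^{-1}bu}. \]
So $w_u$ is an eigenvector of $N$, the element $u$ lies in $G_\theta$,
and the eigenvalue is $\lambda_u$. Conversely, summing the last equation
over $b$ shows that any such $w_u$ is flat.

The description of $H^0$ is the case $W=A$. For the last assertion, every
element of $G_\theta$ normalizes $N=M$, so it lies in $G\cap M=\{e\}$.
\end{proof}

\subsection{Symmetric tensors}

Proposition~\ref{flatbicross} gives $K$ and $U$. It also gives
$\Sigma(V)^\circ$ once we describe $V\tens V$ in terms of $X$. Let
$V^{[2]}$ be the space $V\tens V$ with the diagonal action of $X$ and the
degree $\|w\tens v\|=\|w\|\,\|v\|$. It is a comodule by
(\ref{dictionary}). Put $\Phi(w\tens v)=v\tens w*\|v\|$.

\begin{lemma}\label{twist}
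The map $J(v\tens w)=w\tens v*|w|$ is an isomorphism of comodules
$V\tens V\to V^{[2]}$, and $J\Psi=\Phi J$. It therefore identifies
$\Sigma(V)^\circ$ with the space of flat $\Phi$-fixed elements of
$V^{[2]}$.
\end{lemma}

\begin{proof}
Clearly $J$ is bijective. The $X$-degree of $J(v\tens w)$ is
$\md w^{-1}\md v^{-1}|v||w|$, so its $G$-degree is $|v||w|$. By
(\ref{dictionary}) we have
$\Delta_Rv=\sum_{c\in M}v*c^{-1}\tens|v|\delta_c$, and hence
\[ \Delta_R(v\tens w)=\sum_{c\in M}v*c^{-1}\tens w*\bar c^{\,-1}\tens
|v||w|\delta_{\bar c},\quad \bar c=c\ra|w| . \]
Here $w*\bar c^{\,-1}=c\cdot w$ has $G$-degree
$c\la|w|=c|w|\bar c^{\,-1}$. Therefore
\[ J(v*c^{-1}\tens w*\bar c^{\,-1})=J(v\tens w)*\bar c^{\,-1}, \]
and $J$ is a comodule map. Next let $v'=v*|w|$. By (\ref{dictionary}),
$\Psi(v\tens w)=w*\md{v'}^{-1}\tens v'$. The map $J$ sends this to
$v'\tens w*\|v'\|=\Phi(w\tens v')$.
\end{proof}

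For one family of calculi the result is an orbit count. Let
$Y\subset X\setminus\{e\}$ be a nonempty union of conjugacy classes, each
of which meets $M$. Let $V$ have basis $\{e_x:x\in Y\}$, with
\[ \|e_x\|=x^{-1},\quad e_x*y=e_{y^{-1}xy},\quad
\theta=\sum_{b\in Y\cap M}e_b . \]
Then $V$ is a sum of distinct nontrivial simple crossed modules, and
$\theta$ has a nonzero component in each. So $\theta\hit A^+=V$, and we
have a calculus with $C=Y\cap M$. We call it the calculus of $Y$.

\begin{corol}\label{orbits}
Suppose that the calculus of $Y$ is connected. Then $m_1$ is the number
of conjugacy classes of $M$ in $Y\cap M$, and $m_2$ is the number of
orbits on
\[ \{(a,b)\in Y\times Y:\ ab\in M\} \]
of the group generated by simultaneous conjugation by $M$ and the move
$(a,b)\mapsto(aba^{-1},a)$.
\end{corol}

\begin{proof}
The first claim follows from the description of $V^{\inv}$. The invariant
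elements of $V^{[2]}$ are the $M$-fixed combinations of the
$e_b\tens e_a$ with $ab\in M$, and
$\Phi(e_b\tens e_a)=e_a\tens e_{aba^{-1}}$. Now apply Lemma~\ref{twist}.
\end{proof}

\begin{corol}\label{groups}
(i) Let $A=k(M)$ and suppose that $C$ generates $M$. Then the calculus is
connected, $m_1$ is the number of conjugacy classes in $C$, and $m_2$ is
the number of orbits of $M$ on unordered pairs of elements of $C$, with
repetition allowed.

(ii) Let $A=kG$. Then $G_\theta$ is the stabilizer of $\theta$, and
$H^n=kG_\theta\tens\Lambda^n$ for all $n$.
\end{corol}

\begin{proof}
For (i), take $G=\{e\}$ and $Y=C$, and note that $(aba^{-1},a)$ is
conjugate to $(b,a)$. For (ii), take $M=\{e\}$. The coaction on $V$ is
trivial, so $U=V$ and $d$ vanishes on $\Lambda$. Now use
Propositions~\ref{reduce} and~\ref{flatbicross}.
\end{proof}

\section{Cohomology computations}

In this section $k=\C$, and $\CT$ denotes the set of transpositions in
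$S_3$.

\subsection{Finite groups}

If $C$ is a single conjugacy class which generates $M$, then
Corollaries~\ref{betti} and~\ref{groups} give $H^1=k\theta$, $H^2=0$ and
$b_3=m_2-1$. For example, two transpositions in $S_n$ are equal,
overlapping or disjoint. For every $n\geq4$, the Betti numbers of $S_n$
with the transposition calculus therefore begin $1:1:0:2$.

In the following cases the Nichols algebra $\Lambda$ is known to be
finite-dimensional. We take its Hilbert series from \cite{GHV}, writing
$(j)=1+t+\dots+t^{j-1}$.

\begin{prop}\label{table}
For each calculus below, the de Rham cohomology ring is an exterior
algebra on generators of the degrees shown.
\[ \begin{array}{l|l|l|c|c|l}
M&C&\text{Hilbert series}&\nu&m_2&\text{degrees}\\ \hline
S_3&\text{transpositions}&(2)^2(3)&4&2&1,3\\
A_4&\text{a class of 3-cycles}&(2)^2(3)(6)&9&2&1,3,5\\
S_4&\text{transpositions}&(2)^2(3)^2(4)^2&12&3&1,3,3,5\\
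S_4&\text{4-cycles}&(2)^2(3)^2(4)^2&12&3&1,3,3,5\\
\Z_5\rtimes\Z_5^\times&\text{a class of elements of order 4}
&(4)^4(5)&16&2&1,3,5,7
\end{array} \]
\end{prop}

\begin{proof}
Each $C$ is a generating class, so $m_1=1$. In the first, second and last
rows, $M$ acts 2-transitively on $C$, so $m_2=2$. The third row was
counted above. Two 4-cycles are equal, mutually inverse or neither, and
the centralizer of a 4-cycle is transitive on the four 4-cycles of the
last kind. So $m_2=3$ in the fourth row.

By Theorem~\ref{hopf}, there is one generator of degree 1 and there are
$m_2-1$ of degree 3. The other degrees are odd and at least 5, and in the
five rows they add up to $0,5,5,5,12$ respectively. This determines them.
\end{proof}

The first row is the result of \cite{MRa}. The others show that $A_4$,
$S_4$ and $\Z_5\rtimes\Z_5^\times$ have the cohomology rings of $U(3)$,
$U(3)\times SU(2)$ and $U(4)$. For transpositions in $S_5$, where
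$\nu=40$, the method gives generators of degrees $1,3,3$ but does not
determine the others.

The third row admits a numerical check, which is not used above. Chang
\cite{Cha} found the bigraded Hilbert series of
${\rm Ext}_\Lambda(k,k)^{S_4}$ by algebraic geometry. In the total
grading, his rational function simplifies to
$1/\big((1-t^2)(1-t^4)^2(1-t^6)\big)$. This is the Poincar\'e series of
the classifying space of $U(3)\times SU(2)$.

\subsection{Cohomology of $k(S_{n-1})\bicross k\Z_n$}

Let $X=S_n$ with $n\geq3$, let $M$ be the stabilizer of $n$, and let $G$
be generated by an $n$-cycle. Take $Y$ to be the set of transpositions.
The calculus is connected by Proposition~\ref{flatbicross}, and $m_1=1$.
A product $ab$ of transpositions fixes $n$ exactly when $a,b\in M$ or
$a=b\notin M$. The pairs of the second kind form one orbit. Hence
$m_2=2,3,4$ for $n=3$, $n=4$, $n\geq5$ respectively, and the Betti
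numbers begin
\[ 1:1:0:1\quad(n=3),\qquad 1:1:0:2\quad(n=4),\qquad
1:1:0:3\quad(n\geq5). \]
The case $n=3$ agrees with the direct computation in
\cite[Section~6.1]{NME}.

\subsection{Cohomology of $D^*(S_3)\cong k(S_3)\bicross k\Z_6$}

Here $X=S_3\times S_3$, the subgroup $M$ is the diagonal and
$G=\Z_3\times\Z_2$. The natural 9-dimensional calculus, numbered $(vi)$
in \cite[Section~6.2]{NME}, is that of $Y=\CT\times\CT$.

\begin{prop}
The Betti numbers of this calculus begin $1:1:0:4$.
\end{prop}

\begin{proof}
The diagonal is its own normalizer, and $Y\cap M$ is a single class which
generates it. So the calculus is connected and $m_1=1$. Consider the
pairs $(a,b)$ with $ab=g\in M$. Those with $g=e$ have $a=b$ and form two
orbits. Those with $g$ of order 3 number 18, and $M$ permutes them
freely. On these the move $(a,b)\mapsto(aba^{-1},a)$ equals
$(a,b)\mapsto(g^{-1}ag,g^{-1}bg)$, so they form three orbits. Hence
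$m_2=5$.
\end{proof}

\subsection{Cohomology of $D(S_3)$}

Now $X=S_3\times S_3$ with $M=S_3\times\{e\}$ and $G$ the diagonal. Let
$F$ be the 2-dimensional irreducible right representation of $S_3$. The
simple 6-dimensional crossed module is $V=k\CT\tens F$, with
\[ \|e_a\tens w\|=(a,e),\quad
(e_a\tens w)*(x,y)=e_{x^{-1}ax}\tens w*y . \]
Its invariant elements are the $\theta^w=\sum_ae_a\tens w$, and each
$w\neq0$ defines a calculus. By Schur's lemma, two of these calculi are
isomorphic exactly when the vectors $w$ are proportional. We thus have a
projective line of calculi. The one numbered $(viii)$ in
\cite[Section~6.3]{NME} has $w$ an eigenvector of a 3-cycle.

\begin{prop}
The Betti numbers of the calculus defined by $w$ begin $2:4:2:6$ at the
six points of the projective line where $w$ is an eigenvector of a
transposition. At all other points they begin $1:2:1:3$.
\end{prop}

\begin{proof}
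Here $C=\CT$ and $N=M$, whose only characters are the trivial one and the
sign. So $G_\theta=\{u:w*u=\pm w\}$. A 3-cycle has no eigenvalue $\pm1$
on $F$, and two distinct transpositions have no common eigenvector. Hence
$b_0=2$ at the six points and $b_0=1$ elsewhere.

The $G$-gradings of $V$ and $V^{[2]}$ are trivial, so by
Proposition~\ref{flatbicross} their flat elements are the $M$-fixed ones.
Thus $U=V^{\inv}\cong F$ with the usual flip, and $\dim\Sigma(U)=3$. The
$M$-fixed part of $V^{[2]}$ consists of two copies of $F\tens F$, indexed
by $\sum_ae_a\tens e_a$ and $\sum_{a\neq b}e_a\tens e_b$, and $\Phi$ is
the flip on each. So $\dim\Sigma(V)^\circ=6$, and Theorem~\ref{main}
gives the result.
\end{proof}

The uniqueness of the connected irreducible calculus on $D(S_3)$, stated
in \cite[Proposition~6.2]{NME}, should therefore be read as uniqueness of
the bicovariant bimodule. The differential on that bimodule varies in a
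one-parameter family.

\end{document}
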